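\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\esslim}{\mathop{\rm ess\,lim}}
\newcommand{\sign}{\mathop{\rm sign}}
\renewcommand{\div}{{\rm div}}
\renewcommand{\Re}{\mathop{\rm Re}}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$ }
\vcenter{\hbox{$#2#3$ }}\kern-.57\wd0}}
\def\dashint{\Xint-}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
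\newtheorem{remark}{Remark}[section]

\title{On Besicovitch almost periodic entropy solutions of scalar conservation laws: an elementary proof of well-posedness and decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short direct proof of Panov's theorems on multidimensional scalar conservation laws with continuous flux and bounded Besicovitch almost periodic data. Entropy solutions remain almost periodic, and under the exact linear non-degeneracy condition they converge to their mean value. The only result on conservation laws that we use is Kruzhkov's inequality for two solutions. In particular, no decay theorem for periodic solutions and no H-measures are needed.
\end{abstract}

\section{Introduction}\label{sec1}

This note concerns the problem
\begin{equation}\label{eq}
u_t+\div_x\varphi(u)=0, \qquad u(0,x)=u_0(x),
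\end{equation}
posed in $\Pi=(0,+\infty)\times\R^n$. Here $u_0\in L^\infty(\R^n)$, and nothing beyond continuity is required of the flux $\varphi:\R\to\R^n$.

\begin{definition}[Kruzhkov \cite{Kr}]
We call $u\in L^\infty(\Pi)$ an entropy solution (e.s.) of (\ref{eq}) when $\esslim_{t\to0}u(t,\cdot)=u_0$ in $L^1_{loc}(\R^n)$ and, for each $k\in\R$,
\begin{equation}\label{ent}
|u-k|_t+\div_x[\sign(u-k)(\varphi(u)-\varphi(k))]\le 0 \quad\mbox{in } \D'(\Pi).
\end{equation}
\end{definition}

Such solutions exist but need not be unique \cite{KrPa,PaIzv}. From their theory we take one classical fact, obtained by doubling the variables (see \cite{Kr}, and \cite{PaIzv} for continuous flux): any two e.s. $u,v$ satisfy
\begin{equation}\label{kato}
|u-v|_t+\div_x[\sign(u-v)(\varphi(u)-\varphi(v))]\le 0 \quad\mbox{in } \D'(\Pi).
\end{equation}

By (\ref{ent}) with $k=\pm\|u\|_\infty$, an e.s. is a weak solution. Hence, after a change on a null set of times, the map $t\mapsto u(t,\cdot)\in L^\infty(\R^n)$ is weakly-$*$ continuous on $[0,+\infty)$, $u(0,\cdot)=u_0$, and
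\begin{equation}\label{weak}
\int_{\R^n}(u(t_2,x)-u(t_1,x))h(x)\,dx=\int_{t_1}^{t_2}\!\int_{\R^n}\varphi(u)\cdot\nabla h\,dx\,dt
\end{equation}
for all $t_2>t_1\ge0$ and all compactly supported Lipschitz functions $h$. \emph{We always work with this representative.}

Let $C_R=[-R/2,R/2]^n$, and put
$$
\dashint_{C_R}f\,dx=R^{-n}\int_{C_R}f\,dx, \qquad N_1(f)=\limsup_{R\to\infty}\dashint_{C_R}|f|\,dx .
$$
For $R\ge1$ we use the cut-off $\chi_R(x)=R^{-n}\min\big(1,(R+1-2\max_j|x_j|)^+\big)$. It equals $R^{-n}$ on $C_R$ and vanishes outside $C_{R+1}$, and
\begin{equation}\label{cut}
\int_{\R^n}|\nabla\chi_R|\,dx=O(1/R), \qquad \int_{\R^n}f\chi_R\,dx=\dashint_{C_R}f\,dx+O(\|f\|_\infty/R).
\end{equation}
The following estimate underlies the mean $L^1$-contraction property of \cite{Pa}. We shall use that its error term is uniform in the pair of solutions.

\begin{proposition}\label{pro}
Let $u,v$ be e.s. with data $u_0,v_0$ and with values in a segment $S$. There is a constant $c=c(n,S,\varphi)$ such that for all $t\ge0$ and $R\ge1$
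\begin{equation}\label{loc}
\dashint_{C_R}|u(t,x)-v(t,x)|\,dx\le\dashint_{C_R}|u_0-v_0|\,dx+\frac{c(1+t)}{R}.
\end{equation}
In particular, $N_1(u(t,\cdot)-v(t,\cdot))\le N_1(u_0-v_0)$.
\end{proposition}

\begin{proof}
Let $J(t)=\int|u(t,x)-v(t,x)|\chi_R(x)\,dx$. By (\ref{kato}) and (\ref{cut}), $J'\le c_1/R$ in the sense of distributions, with $c_1=c_1(n,S,\varphi)$. Together with the initial conditions this gives $J(t)\le J(0)+c_1t/R$ for a.e. $t$. Weak-$*$ continuity makes $J$ lower semicontinuous, so the bound holds for every $t$. Now apply the second relation in (\ref{cut}).
\end{proof}

Write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$ for $\lambda\in\R^n$. The Besicovitch space $\B^1(\R^n)$ consists of the $N_1$-limits of trigonometric polynomials, that is, of finite linear combinations of the $e_\lambda$. Functions at $N_1$-distance zero are identified. We recall some standard facts \cite{Bes}. Every $f\in\B^1(\R^n)$ has a mean value and Fourier coefficients
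$$
\langle f\rangle=\lim_{R\to\infty}\dashint_{C_R}f\,dx, \qquad \hat f(\lambda)=\langle f\,\overline{e_\lambda}\rangle, \qquad |\hat f(\lambda)|\le N_1(f).
$$
The spectrum $Sp(f)=\{\lambda \mid \hat f(\lambda)\ne0\}$ is at most countable, and so is the additive group $M(f)$ that it generates. The function $f$ is an $N_1$-limit of trigonometric polynomials with spectra in $M(f)$. If $f$ is real and bounded, then $g(f)\in\B^1(\R^n)$ for every continuous $g$.

From now on $u_0\in\B^1(\R^n)\cap L^\infty(\R^n)$, $u$ is any e.s. of (\ref{eq}), and
$$
M_0=M(u_0), \qquad C=\langle u_0\rangle .
$$
We prove the following two theorems, both due to E.\,Yu.~Panov.

\begin{theorem}\label{th1}
The solution $u$ belongs to $C([0,+\infty),\B^1(\R^n))$. For every $t\ge0$ one has $M(u(t,\cdot))\subset M_0$ and $\langle u(t,\cdot)\rangle=C$.
\end{theorem}

\begin{theorem}\label{th2}
Suppose that
\begin{equation}\label{ND}
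\mbox{for no } \xi\in M_0\setminus\{0\} \mbox{ is } \xi\cdot\varphi \mbox{ affine on a neighbourhood of } C.
\end{equation}
Then
\begin{equation}\label{dec}
\lim_{t\to+\infty}\langle|u(t,\cdot)-C|\rangle=0.
\end{equation}
Conversely, let $\xi\cdot\varphi$ be affine on $[C'-\delta,C'+\delta]$ for some $\xi\in M_0\setminus\{0\}$, $C'\in\R$ and $\delta>0$. Then there is a bounded almost periodic initial function, with spectrum in $M_0$ and mean value $C'$, for which no e.s. converges to $C'$ in $\B^1(\R^n)$.
\end{theorem}

In \cite{Pa} the decay is proved when none of the functions $\xi\cdot\varphi$, $\xi\in M_0\setminus\{0\}$, is affine on any interval, and that condition is shown to be exact. Theorem~\ref{th2} contains both assertions. The weaker hypothesis (\ref{ND}) comes from the later paper \cite{PaLong}.

The proofs in \cite{Pa,PaLong} approximate the data by trigonometric polynomials and lift the problem to a torus of possibly higher dimension. They return to $\R^n$ by means of a slicing theorem for e.s. and the ergodic theorem, and they use a strong trace theorem for continuity in time. The decay itself is imported from the periodic theorems of \cite{PaAIHP,PaNHM}, which rest on localization principles for H-measures. The other approaches known to us need a more regular flux. Dafermos \cite{Daf} treats periodic solutions with $C^2$ flux. Chen and Frid \cite{ChF}, Chen and Perthame \cite{ChP}, and, for Besicovitch data, Frid and Li \cite{FL} assume in addition a stronger non-degeneracy condition.

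Our argument stays in $\R^n$. In Section~\ref{sec2} we average (\ref{loc}) over translations against a Bochner--Fej\'er kernel, which gives Theorem~\ref{th1}. In Section~\ref{sec3} we apply the product rule to the Fourier coefficients of two truncations of $u$. This shows that, for large times, the events $u<C$ and $u>C$ are uncorrelated at each nonzero frequency. They are also disjoint, so one of them is negligible, and (\ref{dec}) follows.

Several ingredients have earlier sources. The double average (\ref{om}) and Lemma~\ref{lem1} appear, for almost periodic functions, in \cite[Lemma~2.3]{PaBohr}. Contraction is used to reduce the problem to finitely many frequencies in \cite{ChP,FL}. Identity (\ref{det}) is an analogue, for a single frequency, of Tartar's determinant relation \cite{Ta} and of Varadhan's interaction identity (see \cite{GP}). Truncation between two levels, with a level chosen by maximization, also occurs in the localization principle of \cite{PaNHM}. What we believe to be new is the direct proof of Theorem~\ref{th1} and the two-point argument of Section~\ref{sec3}, which replaces H-measures.

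\section{Averaging over translations. Proof of Theorem~\ref{th1}}\label{sec2}

By a \emph{kernel} we mean a trigonometric polynomial $K\ge0$ with $\langle K\rangle=1$ and $Sp(K)\subset M_0$. The averages of $K$ over translates of $C_R$ tend to $1$ as $R\to\infty$, uniformly in the translation. On $L^\infty(\R^n)$ define the seminorm
\begin{equation}\label{om}
\Omega_K(f)=\limsup_{R\to\infty}\limsup_{L\to\infty}\dashint_{C_R}\dashint_{C_L}|f(x)-f(y)|K(x-y)\,dy\,dx .
\end{equation}
For fixed $R$, replacing $C_L$ by $x-C_L$ changes the inner average by $O(1/L)$, uniformly in $x\in C_R$. So the substitution $y=x-z$ gives
\begin{equation}\label{om2}
\Omega_K(f)=\limsup_{R\to\infty}\limsup_{L\to\infty}\dashint_{C_L}\Big(\dashint_{C_R}|f(x)-f(x-z)|\,dx\Big)K(z)\,dz .
\end{equation}

\begin{lemma}\label{lem1}
For each $\varepsilon>0$ there is a kernel $K$ such that
\begin{equation}\label{unif}
\Omega_K(u(t,\cdot))\le\varepsilon \quad\mbox{for all } t\ge0.
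\end{equation}
\end{lemma}

\begin{proof}
Apply (\ref{loc}) with $v(t,x)=u(t,x-z)$, multiply by $K(z)$, and average over $z\in C_L$. Since $c$ does not depend on $z$, formula (\ref{om2}) yields $\Omega_K(u(t,\cdot))\le\Omega_K(u_0)$. It remains to make $\Omega_K(u_0)$ small.

The inequality $|f(x)-f(y)|\le|f(x)|+|f(y)|$ in (\ref{om}) shows that $\Omega_K(f)\le2N_1(f)$. By (\ref{om2}) and the Cauchy--Schwarz inequality,
$$
\Omega_K(e_\lambda)^2=\langle|1-e_\lambda|K\rangle^2\le\langle|1-e_\lambda|^2K\rangle=2-2\Re\hat K(\lambda).
$$
Choose a finite set $\Lambda\subset M_0$ and $p=\sum_{\lambda\in\Lambda}a_\lambda e_\lambda$ with $N_1(u_0-p)\le\varepsilon/4$. Then every kernel satisfies
$$
\Omega_K(u_0)\le\frac\varepsilon2+\sum_{\lambda\in\Lambda}|a_\lambda|\big(2-2\Re\hat K(\lambda)\big)^{1/2}.
$$
The group generated by $\Lambda$ is isomorphic to some $\Z^d$. Let $F$ be its subset corresponding to $\{1,\ldots,r\}^d$, and take the Bochner--Fej\'er kernel $K=|F|^{-1}\big|\sum_{\xi\in F}e_\xi\big|^2$. For $\lambda\in\Lambda$ we have $\hat K(\lambda)=|F\cap(F+\lambda)|/|F|\to1$ as $r\to\infty$. Thus $\Omega_K(u_0)\le\varepsilon$ for large $r$.
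\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $K$ satisfy (\ref{unif}). Fix $t$ and write $f=u(t,\cdot)$. Choose $L_j\to\infty$ so that the limits $b_\lambda=\lim_j\dashint_{C_{L_j}}f\,\overline{e_\lambda}\,dy$ exist for the finitely many $\lambda\in Sp(K)$, and set $P_t=\sum_\lambda\hat K(\lambda)b_\lambda e_\lambda$. Expanding $K$, we find that
$$
f(x)-P_t(x)=\lim_{j\to\infty}\dashint_{C_{L_j}}(f(x)-f(y))K(x-y)\,dy .
$$
Averaging the modulus over $C_R$ and using bounded convergence, we obtain
\begin{equation}\label{appr}
N_1(u(t,\cdot)-P_t)\le\Omega_K(f)\le\varepsilon .
\end{equation}
As $\varepsilon$ is arbitrary and $Sp(P_t)\subset M_0$, it follows that $u(t,\cdot)\in\B^1(\R^n)$ and that its Fourier coefficients $\hat u(t,\lambda)$ vanish for $\lambda\notin M_0$. We now also know that $b_\lambda=\hat u(t,\lambda)$.

Put $h=\chi_R\overline{e_\lambda}$ in (\ref{weak}) and let $R\to\infty$. By (\ref{cut}),
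$$
|\hat u(t_2,\lambda)-\hat u(t_1,\lambda)|\le2\pi|\lambda|\,\|\varphi(u)\|_\infty|t_2-t_1| .
$$
For $\lambda=0$ this says that the mean value is conserved. It also shows that $t\mapsto P_t$ is continuous in $\B^1(\R^n)$. By (\ref{appr}), the map $t\mapsto u(t,\cdot)$ is a uniform limit of continuous maps, so it is continuous.
\end{proof}

\section{Two-point correlations. Proof of Theorem~\ref{th2}}\label{sec3}

Replacing $u$ by $u-C$ and $\varphi$ by $\varphi(\cdot+C)-\varphi(C)$, we may assume that $C=0$ and $\varphi(0)=0$. Let $S$ be a segment containing the values of $u$. For a real continuous function $g$ set
$$
[g]_\xi(t)=\langle g(u(t,\cdot))\,\overline{e_\xi}\rangle .
$$
This function is bounded by $\max_S|g|$. It is continuous in $t$: for Lipschitz $g$ this follows from Theorem~\ref{th1}, and in general by uniform approximation. Note that $[1]_\xi=0$ for $\xi\ne0$. We denote by $s_{a,b}(v)=\max(a,\min(b,v))$ the truncation at the levels $a<b$.

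\begin{lemma}\label{lem2}
{\rm(i)} The function $t\mapsto\langle|u(t,\cdot)|\rangle$ is non-increasing.

{\rm(ii)} Let $\xi\ne0$, $\psi=\xi\cdot\varphi$, $\eta=s_{a,b}$ and $q=\psi\circ s_{a,b}$. There is a bounded function $E\in C^1([0,+\infty),\C)$ such that
$$
E'=-2\pi i\,[q]_\xi, \qquad E(t)-[\eta]_\xi(t)\to0 \ \mbox{ as } t\to+\infty .
$$
\end{lemma}

\begin{proof}
Let $\eta_k(v)=|v-k|$, $q_k(v)=\sign(v-k)(\psi(v)-\psi(k))$, and
$$
\beta_k(t)=[\eta_k]_\xi(t)+2\pi i\int_0^t[q_k]_\xi(\tau)\,d\tau .
$$
For $\theta\in\C$ with $|\theta|\le1$ and $0\le\rho\in C_0^1((0,+\infty))$, test (\ref{ent}) with the non-negative function $\rho(t)\chi_R(x)\big(1+\Re(\theta\,\overline{e_\xi(x)})\big)$. Letting $R\to\infty$ and using (\ref{cut}), we get
$$
\frac{d}{dt}\big([\eta_k]_0+\Re(\theta\beta_k)\big)\le0 \quad\mbox{in } \D'((0,+\infty)).
$$
The case $\theta=0$, $k=0$ is (i). Since $\theta$ is arbitrary, we also have
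$$
|\beta_k(t_2)-\beta_k(t_1)|\le[\eta_k]_0(t_1)-[\eta_k]_0(t_2), \qquad t_2>t_1 .
$$
The function $[\eta_k]_0$ is non-negative and non-increasing, so $\beta_k$ has a finite limit at $+\infty$. Now
$$
2\eta=\eta_a-\eta_b+a+b, \qquad 2q=q_a-q_b+\psi(a)+\psi(b),
$$
and constants do not contribute at the frequency $\xi\neq0$. Therefore the function $[\eta]_\xi(t)+2\pi i\int_0^t[q]_\xi\,d\tau$ has a finite limit $\beta$. Take $E(t)=\beta-2\pi i\int_0^t[q]_\xi\,d\tau$. It is bounded because $[\eta]_\xi$ is.
\end{proof}

For $H\in C(S^2)$ and $\xi\in M_0$ consider
\begin{equation}\label{A}
A_\xi(H,t)=\lim_{R\to\infty}\lim_{L\to\infty}\dashint_{C_R}\dashint_{C_L}H(u(t,x),u(t,y))\,e_\xi(x-y)\,dy\,dx .
\end{equation}
If $H(v,w)=g(v)h(w)$ with real $g,h$, the double average factors, and
\begin{equation}\label{prod}
A_\xi(H,t)=\overline{[g]_\xi(t)}\,[h]_\xi(t).
\end{equation}
Such products span a dense subspace of $C(S^2)$. Hence, for every $H$, the limits in (\ref{A}) exist, $A_\xi(H,t)$ is continuous in $t$, and $|A_\xi(H,t)|\le\max|H|$. Since $C(S^2)$ is separable and $M_0$ is at most countable, a diagonal argument and the Riesz representation theorem give a sequence $T_j\to\infty$ and finite complex Borel measures $\mu_\xi$ on $S^2$ such that
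\begin{equation}\label{mu}
\int H\,d\mu_\xi=\lim_{j\to\infty}\frac1{T_j}\int_0^{T_j}A_\xi(H,t)\,dt \qquad\mbox{for all } H\in C(S^2),\ \xi\in M_0 .
\end{equation}
Let $Q=\{(v,w)\in S^2 \mid v<0<w\}$. Non-degeneracy is used only in the next lemma.

\begin{lemma}\label{lem3}
Under condition (\ref{ND}), $\mu_\xi(Q)=0$ for every $\xi\in M_0\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\psi=\xi\cdot\varphi$ and $a<0<b$. Apply Lemma~\ref{lem2}(ii) to $\eta^{(1)}=s_{a,0}$ and $\eta^{(2)}=s_{0,b}$, with $q^{(l)}=\psi\circ\eta^{(l)}$. The resulting functions $E_1,E_2$ satisfy
$$
\big(\overline{E_1}E_2\big)'=2\pi i\Big(\overline{[q^{(1)}]_\xi}\,[\eta^{(2)}]_\xi-\overline{[\eta^{(1)}]_\xi}\,[q^{(2)}]_\xi\Big)+o(1), \qquad t\to+\infty .
$$
Since $\overline{E_1}E_2$ is bounded, the average of the left-hand side over $[0,T_j]$ tends to zero. By (\ref{prod}) and (\ref{mu}),
\begin{equation}\label{det}
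\int D\big(s_{a,0}(v),s_{0,b}(w)\big)\,d\mu_\xi=0, \qquad\mbox{where } D(v,w)=w\psi(v)-v\psi(w).
\end{equation}

Given $\delta>0$, let $(a,b)$ be a point at which $|D|$ attains its maximum over $[-\delta,0]\times[0,\delta]$. This maximum is positive. Otherwise $\psi(v)/v=\psi(w)/w$ whenever $-\delta\le v<0<w\le\delta$, so $\psi$ is linear on $[-\delta,\delta]$, contrary to (\ref{ND}). Since $\psi(0)=0$, the function $D$ vanishes when $vw=0$, and in particular $a<0<b$. The function
$$
H_\delta(v,w)=\frac{D\big(s_{a,0}(v),s_{0,b}(w)\big)}{D(a,b)}
$$
satisfies $|H_\delta|\le1$, vanishes outside $Q$, and equals $1$ when $v\le-\delta$ and $w\ge\delta$. So $H_\delta$ tends pointwise to the indicator function of $Q$ as $\delta\to0$. By (\ref{det}), $\int H_\delta\,d\mu_\xi=0$, and dominated convergence proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Assume (\ref{ND}). Given $\varepsilon>0$, take the kernel $K$ of Lemma~\ref{lem1} and form the finite sum
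$$
\mu=\sum_\xi\hat K(\xi)\mu_\xi=\mu_0+\sum_{\xi\ne0}\hat K(\xi)\mu_\xi .
$$
This measure is given by (\ref{A}) and (\ref{mu}) with $K(x-y)$ in place of $e_\xi(x-y)$. Hence $\mu\ge0$, just as $\mu_0\ge0$, and (\ref{unif}) gives
$$
\int|v-w|\,d\mu\le\varepsilon .
$$
By Lemma~\ref{lem3}, $\mu(Q)=\mu_0(Q)$. By (\ref{prod}) with $g=1$, we have $\int h(w)\,d\mu_\xi=0$ for $\xi\ne0$, so $\mu$ and $\mu_0$ have the same marginal in $w$. For $r>0$, each point of $Q$ satisfies $0<w<r$ or $|v-w|\ge r$. Therefore
$$
\mu_0(Q)=\mu(Q)\le\mu\{0<w<r\}+\varepsilon/r=\mu_0\{0<w<r\}+\varepsilon/r .
$$
Letting first $\varepsilon\to0$ and then $r\to0$, we conclude that $\mu_0(Q)=0$.

By Lemma~\ref{lem2}(i) the limit $\ell=\lim_{t\to+\infty}\langle|u(t,\cdot)|\rangle$ exists. Write $v^\pm=\max(\pm v,0)$. Since $\langle u(t,\cdot)\rangle=0$, both $\langle u(t,\cdot)^+\rangle$ and $\langle u(t,\cdot)^-\rangle$ tend to $\ell/2$. The function $v^-w^+$ vanishes outside $Q$, so (\ref{prod}) and (\ref{mu}) give
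$$
0=\int v^-w^+\,d\mu_0=\lim_{j\to\infty}\frac1{T_j}\int_0^{T_j}\langle u(t,\cdot)^-\rangle\langle u(t,\cdot)^+\rangle\,dt=\frac{\ell^2}4 .
$$
This proves (\ref{dec}).

For the converse we drop the normalization and use the travelling wave of \cite{Pa}. Let $\xi\cdot\varphi(v)-\tau v$ be constant on $[C'-\delta,C'+\delta]$, and put
$$
U(t,x)=C'+\delta\sin2\pi\sigma, \qquad \sigma=\xi\cdot x-\tau t .
$$
For this function the left-hand side of (\ref{ent}) is the $\sigma$-derivative of
$$
\sign(U-k)\big(\xi\cdot\varphi(U)-\tau U-\xi\cdot\varphi(k)+\tau k\big).
$$
This expression is zero if $|k-C'|\le\delta$, and constant otherwise. Thus $U$ is an e.s. Its initial function has mean value $C'$ and spectrum in $\{0,\pm\xi\}\subset M_0$, while $N_1(U(t,\cdot)-C')=2\delta/\pi$ for all $t$. By Proposition~\ref{pro}, every e.s. with the same data stays at this distance from $C'$.
\end{proof}

\begin{remark}
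If $u_0$ is periodic, then $M_0$ lies in the lattice dual to the lattice of periods, and on periodic functions $N_1$ is the normalized $L^1$-norm of the torus. The argument above therefore also reproves the decay theorems for periodic e.s. in \cite{PaAIHP,Daf,PaNHM}.
\end{remark}

\end{document}
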